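\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\p}{\partial}
\newcommand{\lec}{\lesssim}
\newcommand{\lea}{\lessapprox}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Growth of Sobolev norms on surfaces with boundary]{Growth of Sobolev norms for the cubic Schr\"odinger equation on surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

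\begin{document}

\begin{abstract}
We study the cubic Schr\"odinger equation on a compact surface with boundary, under the Dirichlet or the Neumann condition.
For solutions bounded in $H^1$, we prove that the $H^s$ norm grows at most like $t^{s-1+\e}$, as it does on the flat torus.
In particular, the $H^2$ norm of the Brezis--Gallou\"et solutions on any smooth bounded planar domain is $O(t^{1+\e})$.
The proof uses no parametrix, and it also applies to closed surfaces with a Lipschitz conformal factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,g)$ be a compact smooth Riemannian surface with boundary, for instance the closure of a smooth bounded planar domain.
Our subject is the equation
\begin{equation}\label{NLS}
i\p_tu+\Delta_gu=\pm|u|^2u,\qquad u(0)=u_0\in\cH^s,
\end{equation}
with the Dirichlet or the Neumann boundary condition.
We write $H$ for the corresponding self-adjoint realization of $-\Delta_g$, and $\cH^s$ for the domain of $(1+H)^{s/2}$.
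Thus $\cH^s\subset H^s(\Omega)$, and $\cH^2=H^2\cap H^1_0$ in the Dirichlet case.

The $L^2$ norm and the energy $\int(|\nabla u|^2\pm\frac12|u|^4)$ are conserved.
For the defocusing sign $+$ they bound the $H^1$ norm for all time.
The growth of the norms with $s>1$ then measures how fast energy can move to high frequencies.
Brezis and Gallou\"et \cite{BG} constructed global $H^2$ solutions on planar domains, with a bound that is doubly exponential in time.

Polynomial bounds go back to Bourgain \cite{B} and Staffilani \cite{St}.
On a closed surface, Zhong \cite{Zh} and Planchon, Tzvetkov and Visciglia \cite{PTV} related the exponent to the loss of derivatives in Strichartz estimates.
According to \cite{PTV}, if $e^{it\Delta_g}$ maps $H^{s_0}$ to $L^4_{t,x}$ on a unit time interval, then for integers $s\ge2$
\begin{equation}\label{old}
\|u(t)\|_{H^s}\lec(1+|t|)^{\frac{s-1}{1-2s_0}+\e}.
\end{equation}
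This gives the exponent $s-1+\e$ on the flat torus and $2(s-1)+\e$ on a general closed surface.
On the square torus the $\e$ has recently been removed \cite{Note}, and Chen \cite{Ch} has constructed solutions that outgrow every power below $s-1$ along a sequence of times.

The situation is worse when there is a boundary.
After the work of Anton \cite{A}, the Strichartz estimates of Blair, Smith and Sogge \cite{BSS} give $s_0=\frac13$; see also \cite{J}.
The exponent in \eqref{old} then becomes $3(s-1)+\e$, and we know of no better bound for general domains in the literature.
Moreover, gallery modes of frequency $N$ cause a loss in Strichartz estimates even on time intervals of length $1/N$ \cite{I}.
This raises the question whether waves that concentrate along the boundary can transfer energy at a faster power rate than on the torus.
We show that they cannot.

\begin{thm}\label{thm1}
Let $1<s<\frac92$ in the Dirichlet case and $1<s<\frac72$ in the Neumann case.
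For all $\e,E>0$ there is $C=C(\Omega,s,\e,E)$ with the following property.
If $u\in C([0,T];\cH^s)$ solves \eqref{NLS} and $\sup_t\|u(t)\|_{\cH^1}\le E$, then
\begin{equation}\label{main}
\sup_{0\le t\le T}\|u(t)\|_{\cH^s}\le C\big(\|u_0\|_{\cH^s}+(1+T)^{s-1+\e}\big).
\end{equation}
In particular, every solution of the defocusing equation with data in $\cH^s$ is global and satisfies \eqref{main} for all $T>0$.
\end{thm}

\begin{rem}
(i) The upper limits on $s$ serve only to ensure that $|u|^2u$ satisfies the boundary conditions defining $\cH^s$.

(ii) The theorem covers focusing solutions with a bounded $H^1$ norm, such as Dirichlet solutions on a planar domain with mass below that of the ground state on $\R^2$.
\end{rem}

Reflection across the boundary produces a closed surface whose metric is only Lipschitz.
Our argument works for all such surfaces.

\begin{thm}\label{thm2}
Let $M$ be a closed surface with the metric $g=a^{-1}g_0$, where $g_0$ is a smooth metric and $a$ is a positive Lipschitz function.
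Then the conclusions of Theorem~\ref{thm1} hold on $(M,g)$ for $1<s\le3$.
\end{thm}

\begin{rem}
This class contains the square torus, to which the lower bounds of \cite{Ch} apply.
We prove no lower bound on a surface with nonempty boundary, and we do not know whether $\e$ can be removed.
\end{rem}

We prove that the energy above frequency $R$ is almost conserved up to time $R^{1-\e}$, in the manner of the upside-down $I$-method (see \cite{So}).
The cancellation between the two largest frequencies is expressed by a divided difference, the multiplier used in \cite{FPZ,K,Note}.
Two kinds of interaction are then critical.

The first involves four high-frequency waves.
It contains a null form, which we estimate by the bilinear virial method of Planchon and Vega \cite{PV} and Colliander, Grillakis and Tzirakis \cite{CGT}.
That method was used on bounded domains by Planchon \cite{P}.

The second involves three high-frequency waves and one low-frequency wave.
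Here we separate resonant from nonresonant frequencies and use the fact that resonance forces a right angle, as in the resonant decomposition of \cite{CKSTT}.
The three waves are then transversal in spacetime.
This calls for an inequality of Loomis--Whitney type, as in \cite{BCT,BHHT}.
We obtain one from the local conservation of mass alone, by adapting Guth's proof of the multilinear Kakeya inequality \cite{G} to densities that satisfy a continuity equation.
Related inequalities for vector fields appear in geometric measure theory; see \cite{DP} and its references.
Since no wave packets have to be followed through reflections, Lipschitz coefficients are enough.

Section~2 contains the reduction to local coordinates and the linear and bilinear estimates.
The trilinear estimate is proved in Section~3.
In Section~4 we derive the almost conservation law and both theorems.
The Loomis--Whitney inequality for densities is proved in the Appendix.

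\section{Function spaces and basic estimates}

We first pass from $\Omega$ to its double $M$.
Near a boundary point there are isothermal coordinates, smooth up to the boundary, in which $\Omega$ is a half-disc.
Their transition maps extend by Schwarz reflection.
Hence $M$ is a closed surface with a smooth conformal structure.
The conformal factor of $g$ extends evenly to a Lipschitz function, so $(M,g)$ is as in Theorem~\ref{thm2}.
Comparing quadratic forms, we identify the Dirichlet and Neumann Laplacians with the odd and even parts of the Laplacian of $M$.
The nonlinearity preserves parity.
From now on we work on $M$, and for Theorem~\ref{thm1} all functions in $\cH^s$ have the appropriate parity.

On $M$ we have $H=-a\Delta_{g_0}$.
Multiplication by $a$ is an isomorphism of $L^2$ and of $H^1$.
Elliptic regularity and interpolation therefore show that the $\cH^\sigma$ and $H^\sigma(M)$ norms are equivalent for $0\le\sigma\le3$.
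For $\sigma\in\{1,s\}$ we have
\begin{equation}\label{tame}
\|\phi_1\phi_2\phi_3\|_{\cH^\sigma}\lec\sum_{j}\|\phi_j\|_{\cH^\sigma}\prod_{i\ne j}\|\phi_i\|_{L^\infty}.
\end{equation}
For $\sigma\le3$ this is the usual product estimate on $M$.
For the larger values in Theorem~\ref{thm1}, $\cH^\sigma$ is the closed subspace of $H^\sigma(\Omega)$ defined by $\phi=\Delta_g\phi=0$, respectively $\p_n\phi=0$, on $\p\Omega$ (see \cite{Se}).
A product of three such functions satisfies the same conditions, so \eqref{tame} follows from the product estimate on $\Omega$.
In particular, \eqref{NLS} is locally well-posed in $\cH^s$, and a solution continues as long as this norm stays bounded.

\begin{defn}[Free waves]
Let $\Pi_1=\mathbf 1_{[0,2)}(\sqrt H)$, and let $\Pi_K=\mathbf 1_{[K,2K)}(\sqrt H)$ for dyadic $K\ge2$.
A \emph{free wave of frequency $K$} is a function $V=e^{-itH}\Pi_K\phi$ with $\|\phi\|_{L^2}\lec1$.
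\end{defn}

Agmon's inequality $\|\phi\|_{L^\infty}^2\lec\|\phi\|_{L^2}\|\phi\|_{H^2}$ gives
\begin{equation}\label{bern}
\|\Pi_K\phi\|_{L^\infty}\lec K\|\Pi_K\phi\|_{L^2}.
\end{equation}

We cover $M$ by finitely many isothermal charts.
In each chart, $\theta$ denotes the member of a smooth partition of unity, and $\zeta$ a smooth cutoff equal to $1$ near the support of $\theta$.
After renaming $a$, we have $H=-a\Delta$ and the area element is $dA=dx/a$, where $\Delta$ is the flat Laplacian.
We extend $a$ from a neighborhood of the support of $\zeta$ to a Lipschitz function on $\R^2$ with $a\sim1$, and put
\[ \cL:=i\p_t+a\Delta. \]
Let $P_{\le k}$ be a smooth radial Fourier cutoff on $\R^2$, equal to $1$ for $|\xi|\le k$ and to $0$ for $|\xi|\ge2k$, and let $P_{>k}=1-P_{\le k}$.
For a Schwartz function $m$, the kernel of the commutator gives
\begin{equation}\label{comm}
\|[a,m(D/k)]\|_{L^2\to L^2}\lec k^{-1}.
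\end{equation}

\begin{defn}[Approximate waves]
Fix a large dyadic number $N$ and let $I=[-2/N,2/N]$.
For a function $w$ on $I\times\R^2$, we write $w\in\cW$ if its spatial Fourier support lies in $\{|\xi|\lec N\}$ and
\[ \|w\|_{L^\infty_tL^2_x}\lec1,\qquad \|\cL w\|_{L^\infty_tL^2_x}\lec N. \]
We write $w\in\cW_K$ if in addition $|\xi|\sim K$ on the Fourier support.
\end{defn}

By \eqref{comm}, the operators $N^{-|\alpha|}\p_x^\alpha$ preserve these classes.

\begin{lem}\label{lem_chart}
Let $V$ be a free wave of frequency $K\le N$, and let $C_0$ be a sufficiently large constant.

(i) If $k\ge C_0K$, then $\|P_{>k}(\zeta V)\|_{L^\infty}\lec K^2k^{-2}$.

(ii) If $K\ge2$, then $\zeta V=w+e$, where $w\in\cW_K$ and, uniformly in time,
\[ \|e\|_{L^2}\lec K^{-1},\qquad\|e\|_{L^\infty}\lec1,\qquad\|\Delta e\|_{L^2}\lec K. \]
The same holds with $\theta$ in place of $\zeta$.
\end{lem}

\begin{proof}
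Let $P$ be $P_{>k}$ or $P_{\le k}$, and regard $X\phi=P(\zeta\phi)$ as an operator from the range of $\Pi_K$ to $L^2(\R^2)$.
Then
\begin{equation}\label{inter}
-a\Delta X\phi=XH\phi-P\big(a[\Delta,\zeta]\phi\big)+[P,a]\Delta(\zeta\phi).
\end{equation}
Take $P=P_{>k}$ with $k\ge C_0K$.
The last two terms have norm $O(K^2/k)\|\phi\|_{L^2}$, by \eqref{comm} and the bound $\|a[\Delta,\zeta]\phi\|_{H^1}\lec K^2\|\phi\|_{L^2}$.
Also $\|XH\|\le4K^2\|X\|\le4K^2k^{-2}\|\Delta X\|$, and this can be absorbed.
Hence $\|\Delta X\|\lec K^2/k$ and $\|X\|\lec K^2/k^3$.
Agmon's inequality gives (i).

Next take $P=P_{\le k}$ with $k=K/C_0$.
Now $\|XH\|\ge K^2\|X\|$ and $\|a\Delta X\|\lec k^2\|X\|$, while the last two terms of \eqref{inter} are $O(K)\|\phi\|_{L^2}$.
Hence $\|X\|\lec K^{-1}$.
The bounds on $e$ follow for $w=(P_{\le C_0K}-P_{\le K/C_0})(\zeta V)$.
Finally $\|\cL w\|_{L^2}\lec K$ by \eqref{comm}, since $\cL(\zeta V)=a[\Delta,\zeta]V$.
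\end{proof}

For any $w$, put $p=\im(\bar w\nabla w)$ and $G=\cL w$.
The local conservation of mass reads
\begin{equation}\label{mass}
\p_t\big(|w|^2/a\big)+2\dv p=2\im(\bar wG)/a.
\end{equation}

\begin{lem}\label{lem_virial}
(i) If $w_1,w_2\in\cW$, then $\|w_1\bar w_2\|_{L^2(I;\dot H^{1/2})}\lec N^{1/2}$.

(ii) If $w\in\cW_N$, $N^{-1/2}\le r\le1$, and $D$ is a square of side $O(r)$, then
\[ \int_I\int_D|w|^2\,dx\,dt\lec r/N. \]
\end{lem}

\begin{proof}
Let $w\in\cW$ and $T_{jk}=2\re(\p_jw\,\p_k\bar w)-\frac12\de_{jk}\Delta|w|^2$.
Insert $\p_tw=ia\Delta w-iG$ into $\p_tp_j=\p_j\im(\bar w\p_tw)+2\im(\p_t\bar w\,\p_jw)$.
With summation over repeated indices, we find
\begin{equation}\label{mom}
\p_tp_j+\p_k\big(aT_{jk}+\de_{jk}\re(\bar wG)\big)=h_j,
\end{equation}
where $h_j=(\p_ka)T_{jk}+(\p_ja)\re(\bar w\Delta w)+2\re(\bar G\p_jw)$.
In $L^1_x$ we have $p,\bar wG=O(N)$ and $T,h=O(N^2)$.

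(i) Let $\omega(x)=|x|$, with subscripts denoting derivatives, and set
\[ \mathcal V(t)=\iint\omega_j(x-y)\,p_j(x)\frac{|w(y)|^2}{a(y)}\,dx\,dy=O(N). \]
The bounds $\|w\|_{L^2}\lec1$ and $\|w\|_{L^\infty}\lec N$ give $|x|^{-1}*|w|^2\lec N$.
So \eqref{mass} and \eqref{mom} yield
\[ \mathcal V'=\iint\omega_{jk}(x-y)\Big(\frac{a(x)}{a(y)}T_{jk}(x)|w(y)|^2-2p_j(x)p_k(y)\Big)dx\,dy+O(N^2). \]
Here $\omega_{jk}(x-y)=n_jn_k/|x-y|$, with $n$ a unit vector orthogonal to $x-y$.
As $a$ is Lipschitz, replacing $a(x)/a(y)$ by $1$ costs $O(N^2)$.
The expression
\[ 2|n\cdot\nabla w(x)|^2|w(y)|^2-2\,(n\cdot p(x))(n\cdot p(y)) \]
is nonnegative after symmetrization in $x,y$.
What remains is
\[ -\frac12\iint\frac{(\Delta|w|^2)(x)\,|w(y)|^2}{|x-y|}\,dx\,dy=c\,\big\||w|^2\big\|_{\dot H^{1/2}}^2,\qquad c>0. \]
Integration over $I$ proves (i) for $w_1=w_2$, and polarization gives the general case.

(ii) Let $\omega(x)=(r^2+|x-x_0|^2)^{1/2}$, where $x_0$ is the center of $D$.
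Differentiate $\int\omega_jp_j\,dx=O(N)$ by means of \eqref{mom}.
One integration by parts gives $\int a\,\Delta\omega\,\Delta|w|^2=O(r^{-2}N)=O(N^2)$, and $\int\Delta\omega\,|wG|\lec N/r$.
The Hessian of $\omega$ is nonnegative, and it is $\gtrsim1/r$ on $D$.
Therefore $\int_I\int_D|\nabla w|^2\lec rN$, uniformly in $x_0$.
Since $|\xi|\sim N$ on the Fourier support, $w$ is the convolution of $\nabla w$ with a kernel of $L^1$ norm $O(1/N)$.
Minkowski's inequality finishes the proof.
\end{proof}

Given $\ka>0$, let $P_\nu=\beta((D-\nu)/\ka)$, $\nu\in\ka\Z^2$, be a partition of unity in frequency, with $\beta\in C_c^\infty(\R^2)$ fixed.

\begin{lem}\label{lem_comm}
If $\tilde a$ has Lipschitz constant $O(1)$, then
\[ \sum_\nu\|[\tilde a,P_\nu]h\|_{L^2}^2\lec\ka^{-2}\|h\|_{L^2}^2. \]
\end{lem}

\begin{proof}
We have $[\tilde a,P_\nu]h(x)=e^{i\nu\cdot x}\int e^{-i\nu\cdot y}k(x,y)h(y)\,dy$, where $k$ does not depend on $\nu$ and $|k(x,y)|\lec\ka\langle\ka(x-y)\rangle^{-5}$.
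Fix $x$ and divide the $y$-plane into squares of side $2\pi/\ka$.
Parseval's identity on each square and the Cauchy--Schwarz inequality over the squares give
\[ \sum_\nu|[\tilde a,P_\nu]h(x)|^2\lec\ka^{-2}\int\langle\ka(x-y)\rangle^{4}|k(x,y)h(y)|^2dy\lec\int\frac{|h(y)|^2\,dy}{\langle\ka(x-y)\rangle^{6}}. \]
Now integrate in $x$.
\end{proof}

The last lemma of this section is proved in the Appendix.

\begin{lem}\label{lem_LW}
Let $0<\de\le\frac12$ and let $n\ge1$ be an integer.
For $j=1,2,3$, let $\rho_j,g_j\in L^1(\R^3)$, with $\rho_j\ge0$ locally Lipschitz, and let $F_j$ be a vector field.
Suppose that
\[ \p_{y_j}\rho_j+\dv_yF_j=g_j,\qquad|F_j|\le\de\rho_j,\qquad|\nabla\rho_j|\le\de^{-n}\rho_j, \]
with no summation in $j$.
Then, with an absolute constant $C$,
\[ \int_{\R^3}(\rho_1\rho_2\rho_3)^{1/2}dy\le C^{n+1}\prod_{j=1}^3\big(\|\rho_j\|_{L^1}+\|g_j\|_{L^1}\big)^{1/2}. \]
\end{lem}

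\section{Resonant decomposition and the trilinear estimate}

Fix $0<\eta<\frac1{10}$ and put $\de=N^{-\eta}$.
Implicit constants may depend on $\eta$, and $N$ is large in terms of $\eta$.
We write $A\lea B$ if $A\lec\de^{-C}B$ with an absolute constant $C$.
We also write $w^+=w$ and $w^-=\bar w$.
In this section the signs $\iota_1,\iota_2,\iota_3$ are arbitrary, and
\begin{equation}\label{param}
N=K_1\ge K_2\ge K_3=K\ge\de^{-3}N^{1/2},\qquad\ka=\de^2K,\qquad r=\ka/N.
\end{equation}
Note that $r\ge N^{-1/2}$ and $1/r\le\de^2\ka$.
We call a function $v$ on $\R\times\R^2$ \emph{slow} if $\|v\|_{L^\infty}\lec1$ and its spacetime Fourier support lies in $\{|\tau|\lec\ka N,\ |\xi|\lec\ka\}$.

We begin with a coefficient that is nearly constant.

\begin{lem}\label{lem_local}
Let $\tilde a$ have Lipschitz constant $O(1)$, and suppose that $|\tilde a-a_0|\lec r$ on $\R^2$ for a constant $a_0\sim1$.
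Let $Z_j\in L^2(\R\times\R^2)$ have Fourier support in $\{|\tau|\lec N^{10},\ |\xi|\sim K_j\}$.
Put $\tilde\cL=i\p_t+\tilde a\Delta$ and
\[ m_j=\frac Nr\|Z_j\|_{L^2}^2+\frac rN\|\tilde\cL Z_j\|_{L^2}^2. \]
Then, for every slow function $v$,
\[ \Big|\iint vZ_1^{\iota_1}Z_2^{\iota_2}Z_3^{\iota_3}\,dx\,dt\Big|\lea(KN)^{-1/2}(m_1m_2m_3)^{1/2}. \]
\end{lem}

\begin{proof}
\textbf{Decomposition.}
We drop the index $j$ for the moment.
Write $\tilde a-a_0=b+b'$ with $b=P_{\le\ka}(\tilde a-a_0)$.
Then $|b|\lec r$, $|b'|\lec\ka^{-1}$, and
\[ (i\p_t+a_0\Delta)Z=\tilde\cL Z-b\Delta Z-b'\Delta Z. \]
Let $E_n$ be the $L^2$ norm of the part of $Z$ with modulation $|\tau+a_0|\xi|^2|\ge n\ka N/\de$.
Multiplication by $b$ changes the modulation by $O(\ka N)$.
Hence
\[ \frac{\ka N}\de E_{n+1}\lec rN^2E_n+\frac{N^2}\ka\|Z\|_{L^2}+\|\tilde\cL Z\|_{L^2}. \]
Since $rN=\ka$, this implies $E_{n+1}\lec\de E_n+N\ka^{-2}(rm/N)^{1/2}$.
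Let $n_0=\lceil1/\eta\rceil$, so that $\de^{n_0}\le N^{-1}\le N\ka^{-2}$.
Starting from $E_0\le(rm/N)^{1/2}$, we obtain
\begin{equation}\label{highmod}
E_{n_0}\lec N\ka^{-2}(rm/N)^{1/2}.
\end{equation}

Put $z_\nu=P_\nu Z$.
Write $z_\nu=z_\nu^{\rm lo}+z_\nu^{\rm hi}$, using a smooth modulation cutoff which equals $1$ up to $n_0\ka N/\de$ and vanishes beyond twice that value.
Define
\[ \mu_\nu=\frac Nr\|z_\nu\|_{L^2}^2+\frac rN\|\tilde\cL z_\nu\|_{L^2}^2+\frac{\ka^4}{N^2}\cdot\frac Nr\|z^{\rm hi}_\nu\|_{L^2}^2. \]
We have $\tilde\cL z_\nu=P_\nu\tilde\cL Z+[\tilde a,P_\nu]\Delta Z$ and $N^2/\ka=N/r$.
So Lemma~\ref{lem_comm} and \eqref{highmod} give
\begin{equation}\label{musum}
\sum_\nu\mu_\nu\lec m.
\end{equation}
By \eqref{mass}, applied with $\tilde a$, we also have $\|z_\nu\|_{L^\infty_tL^2_x}^2\lec\mu_\nu$.
The same bound holds for $z_\nu^{\rm lo}$, because a modulation cutoff is a convolution in time conjugated by $e^{ia_0t\Delta}$.

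Now let $z_j=P_{\nu_j}Z_j$, and denote the corresponding quantity by $\mu_j$.
The integral of $vz_1^{\iota_1}z_2^{\iota_2}z_3^{\iota_3}$ vanishes unless
\begin{equation}\label{conv}
|\nu_j|\sim K_j,\qquad\sum_j\iota_j\nu_j=O(\ka).
\end{equation}
There are $O(\de^{-4})$ choices of $\nu_3$.
For each of them, $\nu_1$ and $\nu_2$ determine one another up to $O(1)$ choices.
By \eqref{musum} and the Cauchy--Schwarz inequality, it suffices to prove
\begin{equation}\label{triple}
\Big|\iint vz_1^{\iota_1}z_2^{\iota_2}z_3^{\iota_3}\Big|\lec(KN)^{-1/2}(\mu_1\mu_2\mu_3)^{1/2}.
\end{equation}

\textbf{Case 1} (nonresonant). $|\sum_j\iota_j|\nu_j|^2|\ge C_1\ka N/\de$, with $C_1$ large.

The term with three factors of low modulation vanishes, because the time frequencies cannot add up to zero.
Each remaining term has a factor $z_j^{\rm hi}$.
We put this factor and one other in $L^2_{t,x}$, and the third in $L^\infty_{t,x}$.
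Bernstein's inequality on a square of side $O(\ka)$ then gives the bound
\[ \frac N{\ka^2}\Big(\frac rN\Big)^{1/2}\cdot\Big(\frac rN\Big)^{1/2}\cdot\ka\,(\mu_1\mu_2\mu_3)^{1/2}=N^{-1}(\mu_1\mu_2\mu_3)^{1/2}. \]
This implies \eqref{triple}.

\textbf{Case 2} (resonant). $\sum_j\iota_j|\nu_j|^2=O(\de KN)$.

As $|\nu_1|\sim N$, the three signs are not all equal.
Let $l$ be the index whose sign differs from the other two, and let $h,k$ be the other indices.
By \eqref{conv},
\[ \nu_l=\nu_h+\nu_k+O(\ka),\qquad\text{and hence}\qquad\nu_h\cdot\nu_k=O(\de KN). \]
Both $|\nu_h|$ and $|\nu_k|$ are $\gtrsim K$, and one of them is $\gtrsim N$.
Introduce the velocities $c_j=2a_0\nu_j$.
Then $c_l-c_h$ and $c_l-c_k$ meet at an angle $\frac\pi2+O(\de)$, both have length $\gtrsim K$, and
\begin{equation}\label{jac}
\mathcal J:=|(c_l-c_h)\wedge(c_l-c_k)|\gtrsim KN.
\end{equation}

Define smoothed densities by
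\[ \rho_j=\psi*\big(|z_j|^2/\tilde a\big),\qquad\psi(t,x)=\frac{N^{10}\ka^2}{(1+N^{10}|t|)^2(1+\ka|x|)^3}. \]
Because of the Fourier support of $z_j$, we have pointwise
\[ |z_j|^2+\ka^{-2}|(\nabla-i\nu_j)z_j|^2\lec\rho_j. \]
Since $|\nu_j|\,|\tilde a-a_0|\lec Nr=\ka$, it follows that
\[ \big|2\im(\bar z_j\nabla z_j)-c_j|z_j|^2/\tilde a\big|\lec\ka\rho_j. \]
Convolve \eqref{mass} with $\psi$ and use $\psi*\psi\lec\psi$.
We obtain
\begin{gather*}
(\p_t+c_j\cdot\nabla)\rho_j+\dv_xF_j=g_j,\\
|F_j|\lec\ka\rho_j,\qquad\|\rho_j\|_{L^1}+\|g_j\|_{L^1}\lec\mu_j.
\end{gather*}

Change variables by $(t,x)=\sum_jy_j(1,c_j)$.
The Jacobian is $\mathcal J$, and $\p_t+c_j\cdot\nabla=\p_{y_j}$.
A spatial vector $(0,F)$ has $y$-components $F^{(1)},F^{(2)},F^{(3)}$ with sum zero and
\[ F=F^{(h)}(c_h-c_l)+F^{(k)}(c_k-c_l). \]
By the angle condition, these components are $O(|F|/K)$.
In the new variables $F_j$ therefore has size $O(\de^2)\rho_j\le\de\rho_j$.
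Also $|\nabla_y\rho_j|\lec N^{10}\rho_j$, by the form of $\psi$.
So Lemma~\ref{lem_LW} applies with $n=\lceil11/\eta\rceil$, and
\[ \iint|z_1z_2z_3|\,dx\,dt\lec\mathcal J\int(\rho_1\rho_2\rho_3)^{1/2}dy\lec\mathcal J\prod_j(\mu_j/\mathcal J)^{1/2}. \]
In view of \eqref{jac}, this proves \eqref{triple}.
\end{proof}

\begin{prop}\label{prop_tri}
Assume \eqref{param}.
Let $w_j\in\cW_{K_j}$, let $v$ be slow, and let $\chi\in C_c^\infty(-1,1)$.
Then
\[ \Big|\iint\chi(Nt)\theta(x)\,v\,w_1^{\iota_1}w_2^{\iota_2}w_3^{\iota_3}\,dx\,dt\Big|\lea K^{-1}. \]
\end{prop}

\begin{proof}
Cover the support of $\chi(Nt)\theta(x)$ by a grid of $O(r^{-3})$ boxes $B=J\times D$ with bounded overlap.
Here $J\subset I$ is an interval of length $\sim r/N$, and $D$ is a square of side $\sim r$.
Write $\chi(Nt)\theta(x)=\sum_B\theta_B$, and choose $\chi_B$ equal to $1$ on the support of $\theta_B$.
Both functions are supported in $B$ and are smooth at the scale of $B$.

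Let $Z_j=S\tilde P_j(\chi_Bw_j)$.
Here $S$ is a smooth cutoff to $|\tau|\lec N^{10}$, and $\tilde P_j$ is a smooth cutoff to $|\xi|\sim K_j$ that equals $1$ on an enlargement of the annulus supporting $\hat w_j$.
Since $1/r\le\de K$ and $\|\p_t(\chi_Bw_j)\|_{L^2}\lec N^2$, we have
\[ \|\chi_Bw_j-Z_j\|_{L^2}\lec N^{-8}. \]
Since $1/r\le\de\ka$, the function $\theta_B$ differs from a slow function by $O(N^{-8})$ in $L^\infty$.
The functions $\chi_Bw_j$ and $Z_j$ are $O(1)$ in $L^2$ and $O(N)$ in $L^\infty$.
After summation over the boxes, these replacements cost $O(N^{-5})$.

Let $\tilde a$ be the composition of $a$ with the nearest-point projection onto $D$.
It satisfies the hypothesis of Lemma~\ref{lem_local}, and
\[ \tilde\cL(\chi_Bw_j)=\chi_B\cL w_j+(i\p_t\chi_B+a\Delta\chi_B)w_j+2a\nabla\chi_B\cdot\nabla w_j. \]
Use \eqref{comm} for $[\tilde a,\tilde P_j]$, together with $N^2/K\le N/r$.
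The quantity $m_j$ in Lemma~\ref{lem_local} is then bounded by a constant times
\[ m_j(B):=\frac Nr\sum_{|\alpha|\le2}\iint_B|N^{-|\alpha|}\p_x^\alpha w_j|^2+\frac rN\iint_B|\cL w_j|^2. \]
We claim that
\begin{equation}\label{three}
\sup_D\sum_Jm_1(B)\lec1,\qquad\sum_Bm_2(B)\lec\frac1r,\qquad\sum_D\sup_Jm_3(B)\lec\de^{-2}.
\end{equation}
The terms containing $\cL w_j$ have total sum $O(r)$, so they are harmless.
The first bound is then Lemma~\ref{lem_virial}~(ii), and the second follows from $|I|\lec1/N$.
For the third, let $w\in\cW_K$ and test \eqref{mass} against a cutoff for $D$.
This gives
\[ \sup_{t\in I}\int_D|w|^2\lec\int_{2D}|w(0)|^2+\int_I\int_{2D}\big(r^{-1}|w||\nabla w|+|w||\cL w|\big). \]
The sum over $D$ is $\lec1+K/(rN)\lec\de^{-2}$.
We apply this to $w=N^{-|\alpha|}\p_x^\alpha w_3$.

By \eqref{three} and the Cauchy--Schwarz inequality,
\[ \sum_B\prod_jm_j(B)^{1/2}\le\Big(\sum_Bm_1(B)m_3(B)\Big)^{1/2}\Big(\sum_Bm_2(B)\Big)^{1/2}\lea\Big(\frac NK\Big)^{1/2}. \]
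Lemma~\ref{lem_local} supplies the additional factor $(KN)^{-1/2}$.
\end{proof}

\section{Growth of Sobolev norms}

Fix a smooth function $f_0\ge0$ with $f_0(\lambda)=0$ for $\lambda\le1$ and $f_0(\lambda)=\lambda^s$ for $\lambda\ge4$.
For $R\ge2$ define
\[ f(\lambda)=R^2f_0(\lambda/R^2),\quad Y(u)=\langle f(H)u,u\rangle,\quad\gamma_K=\max\{1,K/R\}^{s-1}. \]
Then $f(\lambda)\lec K^2\gamma_K^2$ for $\lambda\le4K^2$, and
\begin{equation}\label{Ynorm}
Y(u)\lec R^{2-2s}\|u\|_{\cH^s}^2\lec\|u\|_{\cH^1}^2+Y(u).
\end{equation}
With the signs $(\iota_1,\dots,\iota_4)=(+,-,+,-)$, let
\[ \Phi(\phi_1,\dots,\phi_4)=\sum_{j=1}^4\iota_j\int_M(f(H)\phi_j)^{\iota_j}\prod_{k\ne j}\phi_k^{\iota_k}\,dA. \]
If $u$ is an $\cH^s$ solution, then $e^{itH}u(t)$ is $C^1$ with values in $\cH^s$, and
\begin{equation}\label{dY}
\frac d{dt}Y(u)=\pm\frac i2\Phi(u,u,u,u).
\end{equation}
All constants below are independent of $R$.

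\subsection{Estimates of the flux}

Let $K_1,\dots,K_4$ be dyadic numbers with maximum $N>R/2$.
If the maximum is at most $R/2$, the corresponding part of $\Phi$ vanishes.

\begin{lem}\label{lem_crude}
If $\phi_j=\Pi_{K_j}\phi_j$ and $\|\phi_j\|_{L^2}\lec(K_j\gamma_{K_j})^{-1}$, then
\[ |\Phi(\phi_1,\dots,\phi_4)|\lec1. \]
\end{lem}

\begin{proof}
Each $\phi_j$ is $O(1)$ in $L^\infty\cap\cH^1$ and $O(R^{s-1})$ in $\cH^s$.
By \eqref{tame}, a product $h$ of three of them satisfies the same bounds, so $\|\Pi_Kh\|_{L^2}\lec(K\gamma_K)^{-1}$ for every $K$.
On the other hand, $\|f(H)\phi_j\|_{L^2}\lec K_j\gamma_{K_j}$.
\end{proof}

Averaging along the linear flow for a time $1/N$ gains almost a full power of $N$.

\begin{prop}\label{prop_flux}
Let $\phi_j$ be as in Lemma~\ref{lem_crude}, and let $\chi\in C_c^\infty(-1,1)$.
Then
\[ \Big|\int\chi(Nt)\,\Phi(e^{-itH}\phi_1,\dots,e^{-itH}\phi_4)\,dt\Big|\lea N^{-2}. \]
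\end{prop}

\begin{proof}
By Lemma~\ref{lem_crude} we may assume that $N$ is large.
Relabel the factors, together with their signs, so that
\[ N=K_1\ge K_2\ge K_3=:K\ge K_4=:L. \]
The functions $V_j=K_j\gamma_{K_j}e^{-itH}\phi_j$ are free waves.
Let $c>0$ be a small constant.

Suppose first that $K_2\le N/8$, or that $K\le cN$ and $\iota_1=\iota_2$.
Then the function $t\mapsto\Phi(V_1,\dots,V_4)$ has Fourier support in $\{|\tau|\ge N^2/2\}$ and is bounded by a power of $N$.
Its integral against $\chi(Nt)$ is therefore $O(N^{-2})$.

In all other cases $K_2\sim N$, and it suffices to show
\begin{equation}\label{goal}
\Big|\int\chi(Nt)\Phi(V_1,\dots,V_4)\,dt\Big|\lea\gamma_N^2KL.
\end{equation}

We start with a reduction of the multiplier.
On $[0,4N^2]$, the function $f'$ is a sum of smooth dyadic bumps whose heights form a geometric progression with sum $O(\gamma_N^2)$.
So on this interval $f'(\lambda)=\int e^{i\sigma\lambda}d\pi(\sigma)$, for a measure $\pi$ of total variation $O(\gamma_N^2)$.
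Consequently
\[ f(\lambda)-f(\lambda')=(\lambda-\lambda')\int_0^1\!\!\int e^{i\sigma\vartheta\lambda}e^{i\sigma(1-\vartheta)\lambda'}d\pi(\sigma)\,d\vartheta. \]
For two free waves $V,W$ of frequency at most $N$, this gives
\begin{equation}\label{divdiff}
(f(H)V)\bar W-V\,\overline{f(H)W}=\int_0^1\!\!\int i\p_t\big(V'\,\overline{W'}\big)\,d\pi(\sigma)\,d\vartheta,
\end{equation}
where $V'=e^{i\sigma\vartheta H}V$ and $W'=e^{-i\sigma(1-\vartheta)H}W$ are free waves with the same frequencies and norms as $V$ and $W$.

Let $\Lambda$ be the supremum of
\[ \Big|\int\chi_1(Nt)\int_M\prod_jV_j^{\iota_j}\,dA\,dt\Big| \]
over $\chi_1\in\{\chi,\chi'\}$ and all free waves $V_j$ of frequency $K_j$ and norm at most $1$.
We claim that
\begin{equation}\label{symbol}
\Big|\int\chi(Nt)\Phi(V_1,\dots,V_4)\,dt\Big|\lec\gamma_N^2(K^2+N)\Lambda.
\end{equation}
If $K>cN$, this follows from the size of $f$.
If $K\le cN$, the size of $f$ still handles the terms $j=3,4$ in $\Phi$.
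In this case $\iota_1=-\iota_2$, so we apply \eqref{divdiff} to the terms $j=1,2$ and integrate by parts in time.
The derivative costs $N$ on the cutoff and $O(K^2)$ on $V_3$ or $V_4$.
This proves \eqref{symbol}.

\textbf{Case 1.} $K<\de^{-3}N^{1/2}$.

By \eqref{bern}, $\Lambda\lec KL/N$.
Since $K^2+N\lea N$, we obtain \eqref{goal}.

\textbf{Case 2.} $K\ge\de^{-3}N^{1/2}$ and $L\le\de^3K$.

It is enough to prove $\Lambda\lea L/K$.
In each chart we have to estimate
\[ \iint\chi_1(Nt)\,\theta\,a^{-1}\prod_j(\zeta V_j)^{\iota_j}\,dx\,dt. \]
Let $\ka=\de^2K$ and
\[ v=L^{-1}\,P_{\le\ka}(a^{-1})\,\big(P_{\le\ka}(\zeta V_4)\big)^{\iota_4}. \]
This function is slow, because the time frequencies of $V_4$ are $O(L^2)$.
Lemma~\ref{lem_chart}~(i) and the Lipschitz bound on $a$ give
\[ \|a^{-1}(\zeta V_4)^{\iota_4}-Lv\|_{L^\infty}\lec L/\ka. \]
This difference contributes $O(N^{-1}KL/\ka)\lea L/N$ to the integral.
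Next we replace $\zeta V_j$, $j=1,2,3$, by the functions $w_j\in\cW_{K_j}$ of Lemma~\ref{lem_chart}~(ii), one at a time.
With the error in $L^\infty_x$ and the other two factors in $L^2_x$, each replacement costs $O(L/N)$.
The remaining integral is $\lea L/K$ by Proposition~\ref{prop_tri}.

\textbf{Case 3.} $\de^{-3}N^{1/2}\le K\le cN$ and $L>\de^3K$.

Write $\zeta V_j=w_j+e_j$ as in Lemma~\ref{lem_chart}~(ii).
As $c$ is small, $w_1\bar w_3$ has Fourier support in $\{|\xi|\gtrsim N\}$.
So Lemma~\ref{lem_virial}~(i) gives $\|w_1w_3\|_{L^2(I\times\R^2)}\lec1$.
The errors $e_j$ are bounded, and hence $\|V_1V_3\|_{L^2(I\times M)}\lec1$.
The same holds for $V_2V_4$.
Thus $\Lambda\lec1$, and \eqref{goal} follows from \eqref{symbol} because $K\lea L$.

\textbf{Case 4.} $K>cN$ and $L>\de^3K$.

Here we do not use \eqref{symbol}.
Return to the original labels and apply \eqref{divdiff} to the pairs $(V_1,V_2)$ and $(V_3,V_4)$.
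By symmetry, it suffices to show
\begin{equation}\label{null}
\Big|\int\chi(Nt)\int_M\p_t(V_1\bar V_2)V_3\bar V_4\,dA\,dt\Big|\lea N^2
\end{equation}
for free waves whose frequencies lie between $c\de^3N$ and $N$.
In a chart, put $W_3=\theta V_3$ and $W_j=\zeta V_j$ for $j\ne3$.
The coefficient $a$ cancels against the area element, and the contribution of the chart is
\[ i\iint\chi(Nt)\big(\bar W_2\Delta W_1-W_1\Delta\bar W_2\big)W_3\bar W_4\,dx\,dt. \]
Write $W_j=w_j+e_j$ by Lemma~\ref{lem_chart}~(ii).
The functions $W_j$ and $w_j$ are $O(1)$ in $L^2$ and $O(N)$ in $L^\infty$, and their Laplacians are $O(N^2)$ in $L^2$.
The error $e_j$ satisfies these three bounds with an extra factor $K_j^{-1}\lea N^{-1}$.
So replacing each $W_j$ by $w_j$ costs $\lea N^{-1}\cdot N^4\cdot N^{-1}=N^2$.
Finally,
\[ \bar w_2\Delta w_1-w_1\Delta\bar w_2=\dv(\bar w_2\nabla w_1-w_1\nabla\bar w_2). \]
Since $N^{-1}\nabla w_j\in\cW$, Lemma~\ref{lem_virial}~(i) bounds the remaining integral by a constant times
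\[ \|\bar w_2\nabla w_1-w_1\nabla\bar w_2\|_{L^2(I;\dot H^{1/2})}\|w_3\bar w_4\|_{L^2(I;\dot H^{1/2})}\lec N^{3/2}N^{1/2}. \]
This proves \eqref{null} and completes the proof.
\end{proof}

\subsection{Almost conservation of the high-frequency energy}

\begin{prop}\label{prop_ac}
Let $u\in C([0,T];\cH^s)$ be a solution with $\|u(t)\|_{\cH^1}\le E$ and $Y(u(t))\le2$ on $[0,T]$.
Then, for every $0<\e<1$,
\[ |Y(u(T))-Y(u(0))|\le C_2R^{-1+\e}(1+T), \]
where $C_2$ depends only on the surface and on $s,\e,E$.
\end{prop}

\begin{proof}
Put $u_K=\Pi_Ku$.
The hypotheses and \eqref{Ynorm} give
\[ \|u\|_{\cH^s}\lec R^{s-1},\qquad\|u_K\|_{L^2}\lec(K\gamma_K)^{-1}. \]
By \eqref{bern}, $\|u\|_{L^\infty}\lec\sum_K\gamma_K^{-1}\lec\log R$.
Hence \eqref{tame} yields $\|\Pi_K(|u|^2u)\|_{L^2}\lec(\log R)^2(K\gamma_K)^{-1}$.
Duhamel's formula then gives
\begin{equation}\label{duh}
\|u_K(t)-e^{-i(t-t_0)H}u_K(t_0)\|_{L^2}\lec|t-t_0|(\log R)^2(K\gamma_K)^{-1}.
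\end{equation}

The form $\Phi$ is continuous on $(\cH^s)^4$, so we may expand \eqref{dY} dyadically.
Fix $K_1,\dots,K_4$ with maximum $N>R/2$.
Choose $\chi\in C_c^\infty(-1,1)$ with $\sum_{n\in\Z}\chi(\cdot-n)=1$, and insert $\sum_n\chi(Nt-n)$ into
\begin{equation}\label{piece}
\int_0^T\Phi(u_{K_1},\dots,u_{K_4})\,dt.
\end{equation}
There are $O(1)$ values of $n$ for which $[\frac{n-1}N,\frac{n+1}N]$ meets $[0,T]$ without being contained in it.
By Lemma~\ref{lem_crude}, they contribute $O(1/N)$.

For each of the remaining $O(NT)$ values, replace $u_{K_j}$ by its linear evolution from the time $t_0=n/N$.
By \eqref{duh} and Lemma~\ref{lem_crude}, the error in the integral is $O(N^{-2}(\log R)^2)$.
The integral with the linear evolutions is $\lea N^{-2}$, by Proposition~\ref{prop_flux}.

Thus \eqref{piece} is $O(N^{-1+C\eta}(1+T))$.
There are $O((\log N)^3)$ quadruples with a given maximum $N$.
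We choose $\eta$ small in terms of $\e$ and sum over dyadic $N>R/2$.
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

Let $0<\e<1$ and set
\[ R=C_3\Big(\|u_0\|_{\cH^s}^{1/(s-1)}+(1+T)^{1/(1-\e)}\Big). \]
If $C_3$ is large, then $Y(u_0)\le1$ by \eqref{Ynorm}, and $C_2R^{-1+\e}(1+T)\le\frac12$.
Proposition~\ref{prop_ac} shows that $Y(u(t))\le\frac32$ whenever $t\le T$ and $Y\le2$ on $[0,t]$.
By continuity, $Y\le2$ on all of $[0,T]$.
Using \eqref{Ynorm} again, we get
\[ \sup_{0\le t\le T}\|u(t)\|_{\cH^s}\lec R^{s-1}\lec\|u_0\|_{\cH^s}+(1+T)^{\frac{s-1}{1-\e}}. \]
After renaming $\e$, this is \eqref{main}.
In the defocusing case the conservation laws provide $E$, so \eqref{main} and the local theory give global existence.
Negative times follow by complex conjugation.
\qed

\appendix
\section{Proof of Lemma \ref{lem_LW}}

We use the induction on scales of \cite{G}, with the continuity equation taking the place of the geometry of tubes.
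Let $\varphi(y)=(1+|y|)^{-4}$ and $\varphi_\ell=\ell^{-3}\varphi(\cdot/\ell)$, so that $|\nabla\varphi_\ell|\le4\ell^{-1}\varphi_\ell$.
Define
\[ A_j^\ell=\varphi_\ell*(\rho_j+\ell|g_j|),\qquad S(\ell)=\int_{\R^3}(A_1^\ell A_2^\ell A_3^\ell)^{1/2}dy. \]
All implicit constants in this appendix are absolute.

By the gradient bound, $\rho_j$ varies by a bounded factor on balls of radius $\de^n$.
Hence $\int(\rho_1\rho_2\rho_3)^{1/2}\lec S(\de^n)$.
The inequalities of H\"older and Young give
\[ S(1)\le\prod_j\|A_j^1\|_{L^{3/2}}^{1/2}\lec\prod_j\big(\|\rho_j\|_{L^1}+\|g_j\|_{L^1}\big)^{1/2}. \]
It therefore suffices to prove $S(\de\ell)\lec S(\ell)$ for every $\ell>0$.

Put $B_j=\varphi_{\de\ell}*(\rho_j+\ell|g_j|)$, so that $A_j^{\de\ell}\le B_j$.
The equation for $\rho_j$ gives
\[ \p_{y_j}A_j^{\de\ell}=\varphi_{\de\ell}*g_j-\dv(\varphi_{\de\ell}*F_j)+\de\ell\,(\p_{y_j}\varphi_{\de\ell})*|g_j|. \]
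Since $|F_j|\le\de\rho_j$, we deduce $|\p_{y_j}A_j^{\de\ell}|\lec\ell^{-1}B_j$.

Let $Q=Q_1\times Q_2\times Q_3$ be a cube of side $\ell$.
By the fundamental theorem of calculus, on $Q$ we have
\[ A_j^{\de\ell}\lec\ell^{-1}\int_{Q_j}B_j\,dy_j. \]
The right-hand side does not depend on $y_j$.
So the classical Loomis--Whitney inequality yields
\begin{equation}\label{cube}
\int_Q\prod_j(A_j^{\de\ell})^{1/2}dy\lec\prod_j\Big(\ell^{-1}\int_QB_j\,dy\Big)^{1/2}.
\end{equation}

For $y\in Q$ and $y'\in\R^3$ we have
\[ (\mathbf 1_Q*\varphi_{\de\ell})(y')\lec\varphi\big((y-y')/\ell\big). \]
Indeed, the left-hand side is always $O(1)$, and it is $O(\de\ell^4|y-y'|^{-4})$ when $|y-y'|\ge4\ell$.
It follows that $\int_QB_j\lec\ell^3\inf_QA_j^\ell$.
Hence the right-hand side of \eqref{cube} is at most a constant times
\[ \ell^3\prod_j\big(\inf_QA_j^\ell\big)^{1/2}\le\int_Q\prod_j(A_j^\ell)^{1/2}dy. \]
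Summing over a tiling of $\R^3$ by such cubes gives $S(\de\ell)\lec S(\ell)$.
\qed

\begin{thebibliography}{99}
\bibitem{A} R. Anton, \emph{Strichartz inequalities for Lipschitz metrics on manifolds and nonlinear Schr\"odinger equation on domains}, Bull. Soc. Math. France 136 (2008).
\bibitem{BHHT} I. Bejenaru, S. Herr, J. Holmer and D. Tataru, \emph{On the 2D Zakharov system with $L^2$ Schr\"odinger data}, Nonlinearity 22 (2009).
\bibitem{BCT} J. Bennett, A. Carbery and T. Tao, \emph{On the multilinear restriction and Kakeya conjectures}, Acta Math. 196 (2006).
\bibitem{BSS} M. Blair, H. Smith and C. Sogge, \emph{On Strichartz estimates for Schr\"odinger operators in compact manifolds with boundary}, Proc. Amer. Math. Soc. 136 (2008).
\bibitem{B} J. Bourgain, \emph{On the growth in time of higher Sobolev norms of smooth solutions of Hamiltonian PDE}, Int. Math. Res. Not. (1996).
\bibitem{BG} H. Brezis and T. Gallou\"et, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. 4 (1980).
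\bibitem{Ch} X. Chen, \emph{Infinite cascades for the defocusing cubic nonlinear Schr\"odinger equation on the square torus}, arXiv:2611.24906.
\bibitem{CGT} J. Colliander, M. Grillakis and N. Tzirakis, \emph{Tensor products and correlation estimates with applications to nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. 62 (2009).
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Resonant decompositions and the $I$-method for the cubic nonlinear Schr\"odinger equation on $\R^2$}, Discrete Contin. Dyn. Syst. 21 (2008).
\bibitem{DP} G. De Philippis and A. Pigati, \emph{Michael--Simon inequality for anisotropic energies close to the area via multilinear Kakeya-type bounds}, arXiv:2601.10647.
\bibitem{FPZ} D. Fang, H. Pecher and S. Zhong, \emph{Low regularity global well-posedness for the two-dimensional Zakharov system}, Analysis (Munich) 29 (2009).
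\bibitem{G} L. Guth, \emph{A short proof of the multilinear Kakeya inequality}, Math. Proc. Cambridge Philos. Soc. 158 (2015).
\bibitem{I} O. Ivanovici, \emph{Counterexamples to Strichartz estimates for the wave equation in domains}, Math. Ann. 347 (2010).
\bibitem{J} J.-C. Jiang, \emph{Bilinear Strichartz estimates for Schr\"odinger operators in 2 dimensional compact manifolds with boundary and cubic NLS}, arXiv:0909.2902.
\bibitem{K} N. Kishimoto, \emph{Resonant decomposition and the $I$-method for the two-dimensional Zakharov system}, Discrete Contin. Dyn. Syst. 33 (2013).
\bibitem{P} F. Planchon, \emph{On the cubic NLS on 3D compact domains}, arXiv:1210.4362.
\bibitem{PTV} F. Planchon, N. Tzvetkov and N. Visciglia, \emph{On the growth of Sobolev norms for NLS on 2- and 3-dimensional manifolds}, Anal. PDE 10 (2017), 1123--1147.
\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
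\bibitem{Se} R. Seeley, \emph{Interpolation in $L^p$ with boundary conditions}, Studia Math. 44 (1972).
\bibitem{So} V. Sohinger, \emph{Bounds on the growth of high Sobolev norms of solutions to nonlinear Schr\"odinger equations on $\R$}, arXiv:1003.5707.
\bibitem{St} G. Staffilani, \emph{On the growth of high Sobolev norms of solutions for KdV and Schr\"odinger equations}, Duke Math. J. 86 (1997).
\bibitem{Zh} S. Zhong, \emph{The growth in time of higher Sobolev norms of solutions to Schr\"odinger equations on compact Riemannian manifolds}, J. Differential Equations 245 (2008).
\bibitem{Note} \emph{A note on the sharp growth of Sobolev norms for the defocusing cubic NLS on the square torus}, arXiv:2612.24938.
\end{thebibliography}

\end{document}
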